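\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Hypothesis}
\def\prf{\noindent{\bf Proof: }}
\def\qed{\hfill$\Box$\medskip}
\def\RR{{\mathbb R}}
\def\E{{\mathsf E}}
\def\Pr{{\mathsf P}}
\def\eps{\varepsilon}
\def\kn{\kappa_{\rm node}}
\def\kr{\kappa_{\rm ray}}

\begin{document}
\title{Stochastic Persistence of Four Species}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X_t)_{t\ge0}$ solve an ecological stochastic differential equation with four species and constant nondegenerate environmental noise. Apart from explicit degenerate and critical cases, we give necessary and sufficient conditions for each of the following.

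{\em Extinction:} some abundance is eventually arbitrarily small, almost surely;

{\em Stochastic persistence:} there is an invariant probability carrying all four species;

{\em Null recurrence:} the four species recover together infinitely often, but coexist only a vanishing fraction of the time.

The last two cases are separated by an exponent $\kappa$, computed from the subsystems with at most three species. Persistence holds for $\kappa>1$, and the distance to equilibrium is then $t^{1-\kappa+o(1)}$. Null recurrence holds for $\kappa<1$ and occurs on an open set of systems. Thus the generic dichotomy between persistence and extinction, which holds for up to three species, fails for four.
\end{abstract}

\tableofcontents

\section{Introduction}
Species interacting in a fluctuating environment are commonly modelled by an {\em ecological stochastic differential equation}
\begin{equation}\label{eq:sde}
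dx_i=x_i\Big[F_i(x)\,dt+\sum_{j=1}^n\Sigma_i^j\,dB^j_t\Big],\qquad i=1,\dots,n,
\end{equation}
on $M=\RR_+^n$. The boundary $M_0$ is invariant. One wants to know whether the process, started in $M_+=M\setminus M_0$, spends most of its time away from $M_0$ ({\em stochastic persistence}) or converges to $M_0$ ({\em extinction}).

The existing theory relies on {\em invasion rates}, the mean growth rates of the missing species at the ergodic measures on $M_0$. Hofbauer's criterion \cite{H81} asks that some positive combination of these rates be positive at every such measure. It implies stochastic persistence, as shown by Schreiber, Bena\"im and Atchad\'e \cite{SBA} and by Hening and Nguyen \cite{HN}. Bena\"im \cite{Ben} extended it to general Markov processes under the name of $H$-persistence, and gave conditions for exponential convergence to equilibrium. Criteria for extinction are given in \cite{HN,FS1,NN,BHT}, and the infinite dimensional case is treated in \cite{FS2}.

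These conditions are sufficient but not necessary. Hening, Nguyen and Schreiber \cite{HNS} closed the gap for $n\le3$: a generic system is either persistent or goes extinct exponentially fast. They conjectured that their classification scheme extends to higher dimensions. For $n\geq4$, criteria are available for special classes of interactions (see e.g.\ \cite{RO}). The obstacle is the presence of networks of cyclic invasions, which Hofbauer and Schreiber \cite{HS} single out as a major challenge.

Here we classify systems with four species. In rough terms, we show the following (Theorem \ref{th:main}).
\begin{itemize}
\item Extinction occurs if and only if one of three explicit conditions holds.
\item Otherwise the process is recurrent in $M_+$. Its return times have moments of every order below an explicit exponent $\kappa\in(0,\infty]$, and of no order above it.
\begin{itemize}
\item If $\kappa>1$, the process is stochastically persistent and converges to equilibrium at rate $t^{1-\kappa+o(1)}$.
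\item If $\kappa<1$, the process is neither persistent nor extinct.
\end{itemize}
\end{itemize}
Null recurrence, and persistence with a polynomial rate, both occur on open sets of systems (Theorem \ref{th:example}). So for four species the gap between exponential persistence and extinction is not confined to critical parameters, and a new type of behavior has to be added to the scheme of \cite{HNS}.

Two mechanisms make $\kappa$ finite. First, an invader may replace either one of two resident species, at random. The depths of successive population crashes then form a random product. Second, a cycle of four species may carry an unstable oscillation of growing amplitude. The noise always destroys this oscillation, but the amplitude reached by then has a heavy tail.

Several ideas come from elsewhere. The first mechanism was found by Ignatyuk and Malyshev \cite{IM} in their classification of random walks in $\mathbb Z_+^4$, where scattering probabilities and robust null recurrence already appear; its exponent is of Kesten's type \cite{Kes}. Deducing moments of return times from fluid limits follows Dai and Meyn \cite{DM}. The matrices attached to cycles are classical for deterministic heteroclinic networks \cite{H94,Bra}, and the exponent of the second mechanism is related to the stability index of \cite{PA}.

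We do not treat more than four species, state dependent or degenerate noise, or the critical cases excluded in Theorem \ref{th:main}.

\paragraph{Outline} Section \ref{sec:not} gives the notation and hypotheses. Section \ref{sec:main} defines $\kappa$ and states the classification, and Section \ref{sec:ex} applies it to an explicit family. Section \ref{sec:fluid} sets up the fluid approximation. Section \ref{sec:sub} analyzes the subsystems with at most three species. Section \ref{sec:return} contains the proof of the main theorem. The appendix shows that our nondegeneracy hypothesis is generic.

\section{Notation and hypotheses}\label{sec:not}
From now on $n=4$ and $I=\{1,2,3,4\}$. We let $(e_i)$ be the canonical basis, $|\cdot|$ the Euclidean norm, and $z_A$ the restriction of a vector $z$ to $A\subset I$. The letters $c,C$ denote positive constants that may change from line to line. The solution to (\ref{eq:sde}) is $X_t$, its semigroup is $P_t$, and $\Pi_t=\frac1t\int_0^t\delta_{X_s}ds$.

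\begin{assumption}[Standing assumption]\label{hyp:1}{\rm
The matrix $\Sigma$ is constant and invertible. The map $F$ is $C^1$ and $DF$ has at most polynomial growth. There are $c_1,\dots,c_4,\gamma>0$ such that, with $W(x)=\log(1+\sum_ic_ix_i)$,
$$\frac{\sum_ic_ix_iF_i(x)}{1+\sum_ic_ix_i}\le C-\gamma\,\big(|F(x)|+W(x)\big).$$}
\end{assumption}
This is a version of the condition in \cite{HN}. It holds for Lotka--Volterra systems $F(x)=b-Ax$ whenever $\sum_ic_ix_i(Ax)_i\ge c|x|^2$ on $M$.

Following \cite{Ben}, the process is {\em stochastically persistent} if for every $\eps>0$ there is a compact $K\subset M_+$ such that $\liminf_t\Pi_t(K)\ge1-\eps$ a.s., for every initial condition in $M_+$.

In logarithmic coordinates, (\ref{eq:sde}) is an elliptic diffusion with additive noise on each open face. We use the following standard facts about such diffusions.
\begin{description}
\item[(a)] Locally uniformly in the initial point, the process shadows any given curve with positive probability, and its law at time $1$ is bounded below by a multiple of Lebesgue measure on any given ball. It is strong Feller.
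\item[(b)] (\cite{Kha}, Chapters 3 and 4.) There is an invariant probability $\Pi$ if and only if the hitting time of one (equivalently, every) ball has finite mean. In that case $\Pi$ is unique, $\Pi_t\Rightarrow\Pi$ a.s., and $\Pi$ is proportional to the mean occupation measure of a cycle between two concentric spheres. Otherwise $\Pi_t(K)\to0$ a.s.\ for every compact $K$.
\item[(c)] (\cite{FR}, Theorem 1.) Let $s>1$. Suppose that the first visit to a closed ball after time $1$ has a moment of order $s$ which is finite from every point and bounded on the ball. Then $|P_t(x,\cdot)-\Pi|_{TV}=o(t^{1-s})$.
\end{description}

\subsection{Communities and invasion rates}
Set $\lambda_i(x)=F_i(x)-\frac12\sum_j(\Sigma_i^j)^2$. A proper subset $S$ of $I$ is a {\em community} if the open face $\{x:x_i>0\Leftrightarrow i\in S\}$ carries an invariant probability $\mu_S$. The empty set is a community. The vector of {\em invasion rates} is
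$$\lambda(S)=\int\lambda\,d\mu_S\in\RR^4 .$$
It is well defined by Hypothesis \ref{hyp:1}, and $\lambda_i(S)=0$ for $i\in S$ (see \cite{HN}). We write $\lambda(i)$ for $\lambda(\{i\})$.

An {\em invader} of $S$ is a species $j$ with $\lambda_j(S)>0$. A community $S\subset A$ is {\em saturated in $A$} if it has no invader in $A$.

We draw an {\em arrow} $i\to j$ if $\{i\}$ and $\{j\}$ are communities and $\lambda_j(i)>0>\lambda_i(j)$. A {\em cycle} is a closed path of arrows through three or four distinct species. A triple $A$ carrying a cycle is {\em cyclic}, and it is {\em attracting} if
$$\chi_A:=\prod_{i\to j\ {\rm in}\ A}\frac{|\lambda_i(j)|}{\lambda_j(i)}>1.$$
Under Hypothesis \ref{hyp:2} below, the communities are found recursively by the following rule, which is essentially in \cite{HNS} and is reproved in Proposition \ref{prop:sub}.
\begin{equation}\label{eq:rule}
\parbox{0.85\textwidth}{\em A proper subset $A$ of $I$ is a community if and only if no proper subset of $A$ is saturated in $A$ and $A$ is not an attracting triple.}
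\end{equation}

\subsection{Trajectories}
On a large scale, $-\log X_t$ moves along broken lines in $\RR_+^4$. A {\em phase} $S$ of a path $\phi$ is a maximal time interval in the interior of which $\{i:\phi_i=0\}=S$ and $\dot\phi=-\lambda(S)$.

\begin{definition}{\rm
A {\em trajectory} is a Lipschitz path in $\RR^4_+$, considered until its first visit to $0$, which obeys the following rule. At any time, let $Z$ be the set of its vanishing coordinates. If $Z$ is an attracting triple, then $\phi_Z\ne0$ immediately afterwards. Otherwise the path goes on with a phase $S$ saturated in $Z$.}
\end{definition}
A phase ends when the coordinate of an invader vanishes. We say there is a {\em tie} if several coordinates vanish together. Suppose that a phase $\{i\}$ is ended by $j$, without a tie. By (\ref{eq:rule}), the next phase is $\{j\}$ if $i\to j$, and $\{i,j\}$ otherwise.

At a switch from $\{i\}$ to $\{j\}$, the position is given by the two coordinates other than $i,j$. A phase $\{j\}$ ended by $k$ acts by the linear map
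\begin{equation}\label{eq:lin}
y\mapsto y-\frac{y_k}{\lambda_k(j)}\,\lambda(j).
\end{equation}
Composing these maps around a cycle, from any of its switches, gives a $2\times2$ {\em return matrix} with positive determinant. For a cyclic triple $A$ this matrix is triangular, with eigenvalues $\chi_A$ and $1$.

\begin{assumption}[Nondegeneracy]\label{hyp:2}{\rm \ 
\begin{description}
\item[(i)] $\lambda_j(S)\ne0$ for every community $S$ and every $j\notin S$.
\item[(ii)] Every return matrix has simple eigenvalues, and no coordinate axis is an eigenline for an eigenvalue larger than $1$. For a cycle of length four, $1$ is not an eigenvalue.
\item[(iii)] If a community $\{i\}$ has exactly one invader $l$, then the trajectory leaving $e_l$ in phase $\{i\}$ has no tie as long as its phases are singletons.
\end{description}}
\end{assumption}
This hypothesis involves only the invasion rates, and it is generic (Proposition \ref{prop:gen}). Hypotheses \ref{hyp:1} and \ref{hyp:2} are assumed from now on.

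\section{Stochastic persistence and the exponent $\kappa$}\label{sec:main}
\subsection{Expanding rays}
An {\em expanding ray} of a cycle is an eigenvector of its return matrix, with eigenvalue $\alpha>1$, whose images under the maps (\ref{eq:lin}) have two positive coordinates at every switch. The trajectory issued from it repeats the cycle forever and is multiplied by $\alpha$ at each turn.

Let $\beta>0$ be the other eigenvalue. The ray is {\em stable} if $\beta<\alpha$ and {\em unstable} if $\beta>\alpha$. An unstable ray needs a cycle of length four. There is at most one such cycle, hence at most one unstable expanding ray. We set
$$\kr=\frac{\log\beta}{\log\alpha}-1$$
if there is one, and $\kr=\infty$ otherwise.

\subsection{Nodes and assembly probabilities}
A {\em node} is a pair $v=(S,k)$, where $S$ is a community with two species and $k$ is an invader of $S$. Let $A=S\cup\{k\}$ and let $l$ be the fourth species. A phase $S$ ended by $k$ alone {\em arrives at} $v$, at a multiple of $e_l$.

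By (\ref{eq:rule}), the communities saturated in $A$ all contain $k$. Either there is exactly one of them, or there are two and they are the pairs containing $k$.

Start the three species system on $A$ from $x_i=1$ for $i\in S$ and $x_k=\eps$. Almost surely there is a community $S'$, saturated in $A$, such that $t^{-1}\log x_i(t)\to\lambda_i(S')$ for all $i\in A$. As $\eps\to0$, the probability of each such $S'$ has a limit $p(v,S')>0$ (Lemma \ref{lem:assembly}). We call it an {\em assembly probability}.

The {\em branch} $(v,S')$ is the trajectory leaving $e_l$ in phase $S'$, followed until it next arrives at a node, if it ever does. It is uniquely defined, by Hypothesis \ref{hyp:2} (iii) and the proof of Lemma \ref{lem:planar}. If it arrives at a node, the norm of the arrival point is its {\em gain} $g(v,S')$. For instance, if $S'=A\setminus\{j\}$ is invaded by $l$, the branch arrives at $(S',l)$ with gain $|\lambda_j(S')|/\lambda_l(S')$.

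For $s\in\RR$, define a matrix indexed by the nodes by
$$G(s)_{vv'}=\sum_{S':\ (v,S')\text{ arrives at }v'}p(v,S')\,g(v,S')^s .$$
Let $\varrho(s)$ be its spectral radius, with $\varrho=0$ if there is no node. The function $\varrho$ is log-convex and $G(0)$ is substochastic. A {\em closed class} is an irreducible block of $G(0)$ whose rows sum to one. Its {\em drift} is the stationary mean of $\log g$, which is also the derivative at $s=0$ of the Perron root of that block. Set
$$\kn=\sup\{s>0:\varrho(s)<1\},\qquad \kappa=\min(\kn,\kr).$$
Suppose that all closed classes have negative drift. Then $\kn>0$, and by convexity $\varrho<1$ on $(0,\kn)$ and $\varrho>1$ on $(\kn,\infty)$.

\subsection{The classification}
Consider the following conditions.
\begin{description}
\item[(E1)] Some community has no invader.
\item[(E2)] There is a stable expanding ray.
\item[(E3)] Some closed class has positive drift.
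\end{description}
Let $\tau$ be the hitting time of $\{x\in M_+:|\log x|\le R_0\}$, where $R_0$ is a large enough constant.

\begin{theorem}\label{th:main}
Assume that no closed class has zero drift, and let $x\in M_+$.
\begin{description}
\item[(i)] If one of {\rm(E1), (E2), (E3)} holds, then $\min_iX_{t,i}\to0$ almost surely. The convergence is exponentially fast if {\rm(E3)} does not hold.
\item[(ii)] Otherwise the process is recurrent in $M_+$. For $|\log x|>R_0$,
$$\E_x\tau^s<\infty\ \text{ if }0<s<\kappa,\qquad \E_x\tau^s=\infty\ \text{ if }s>\kappa .$$
Moreover:
\begin{description}
\item[(a)] If $\kappa>1$, the process is stochastically persistent. Its invariant probability $\Pi$ on $M_+$ satisfies, as $t\to\infty$,
$$|P_t(x,\cdot)-\Pi|_{TV}=t^{1-\kappa+o(1)},\qquad \Pi\{\min_ix_i\le e^{-t}\}=t^{1-\kappa+o(1)}.$$
For $\kappa=\infty$, both quantities decay faster than any power of $t$.
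\item[(b)] If $\kappa<1$, the process is null recurrent. It returns to every open subset of $M_+$, and $\Pi_t(K)\to0$ a.s.\ for every compact $K\subset M_+$.
\end{description}
\end{description}
\end{theorem}

\begin{corollary}
Outside the critical cases (a closed class with zero drift, or $\kappa=1$), the process is stochastically persistent if and only if {\rm(E1), (E2), (E3)} all fail and $\kappa>1$.
\end{corollary}

\begin{remark}{\rm
When $1<\kappa<\infty$, the function $(\min_ix_i)^{-\theta}$ is not $\Pi$-integrable for any $\theta>0$. The exponential Lyapunov functions of \cite{Ben,HN} therefore cannot exist for these persistent systems.}
\end{remark}

\section{Application to a cyclic system}\label{sec:ex}
Take indices modulo $4$. Let $\Sigma=\sigma\,{\rm Id}$ with $\sigma>0$, let $m>1$, and put $\psi_j=x_j/(1+x_j)$. Consider
\begin{multline}\label{eq:ex}
F_i(x)=1+\frac{\sigma^2}2-x_i-\frac{x_{i-1}+x_{i+2}}2-\Big(1+\frac{m(m+1)}2\Big)x_{i+1}\\
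+\psi_{i-1}\psi_{i+1}\,(a+a'\psi_{i+2}).
\end{multline}
This is a competitive Lotka--Volterra system with bounded higher order interactions. It satisfies Hypothesis \ref{hyp:1}.

\begin{theorem}\label{th:example}
Choose $a$ large enough, and then $a'$ large enough. Then case (ii) of Theorem \ref{th:main} applies to (\ref{eq:ex}), with
$$\kappa=\frac{\log(m+1)}{\log m}-1.$$
In particular, the system is stochastically persistent with a polynomial rate if $m<\frac{1+\sqrt5}2$, and null recurrent if $m>\frac{1+\sqrt5}2$. Each of these two conclusions remains true for every system satisfying Hypothesis \ref{hyp:1} whose coefficients are uniformly close enough to those of (\ref{eq:ex}).
\end{theorem}
\prf We have $\lambda_i(\emptyset)=1$. The relation $\lambda_i(i)=0$ shows that $x_i$ has mean $1$ under $\mu_{\{i\}}$. Hence
$$\lambda_{i+1}(i)=\lambda_{i+2}(i)=\tfrac12,\qquad\lambda_{i-1}(i)=-\tfrac12m(m+1).$$
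So the arrows are the $i\to i+1$, and the communities with two species are $\{1,3\}$ and $\{2,4\}$.

The measures of these pairs do not depend on $a$ or $a'$. For $a$ large, each pair is therefore invaded by both missing species. By (\ref{eq:rule}), all triples are then communities. Their measures do not depend on $a'$, so for $a'$ large each triple is invaded by the fourth species. Thus (E1) fails. Every branch is a single phase with three species, which ends at $0$. So $G=0$ and (E3) fails.

The map (\ref{eq:lin}) of phase $\{i\}$ sends $(y_{i+1},y_{i+2})$ to $(y_{i+2},y_{i+3})$ through the matrix
$$\begin{pmatrix}-1&1\\ m(m+1)&0\end{pmatrix}.$$
Its eigenvalues are $m$ and $-(m+1)$, with eigenvectors $(1,m+1)$ and $(1,-m)$. The return matrix is its fourth power. There is thus exactly one expanding ray, with $\alpha=m^4<\beta=(m+1)^4$. Hypothesis \ref{hyp:2} holds, part (iii) being void. This gives the value of $\kappa$, and $\kappa>1$ if and only if $m^2<m+1$.

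All of this is preserved by small changes of the invasion rates. It remains to see that these rates are continuous under perturbation. We argue by induction on $|S|$. By (\ref{eq:rule}), the communities of cardinality $|S|$ are unchanged. The perturbed measures $\mu_S$ have uniformly bounded second moments, by Hypothesis \ref{hyp:1}. So any limit point $\mu$ is invariant for (\ref{eq:ex}), and $\int\lambda_i\,d\mu=0$ for $i\in S$.

Now each $S$ admits weights $p_i>0$ such that $\sum_{i\in S}p_i\lambda_i(S')>0$ for all communities $S'\subsetneq S$. Equal weights work for $|S|\le2$, and $p_3\gg p_1\gg p_2$ works for $S=\{1,2,3\}$; the other triples follow by symmetry. Hence $\mu$ gives no mass to the boundary of the face, and $\mu=\mu_S$.\qed

\section{Fluid paths}\label{sec:fluid}
For $A\subset I$ and $y\in\RR^4$, let $x^A(y)$ have coordinates $e^{-y_i}$ for $i\in A$ and $0$ elsewhere. Let $Y=Y^A$ be the diffusion in $\RR^4$ solving
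$$dY(t)=-\lambda\big(x^A(Y(t))\big)\,dt-\Sigma\,dB_t .$$
Thus $Y^I=-\log X$. In general, $Y^A_A$ is the subsystem on $A$. The other coordinates have no influence on it, and we translate them freely.

Put $W_A(y)=W(x^A(y))$, so that $y_i\ge-W_A(y)-C$ for $i\in A$. The {\em size} of $y$ is
$$\|y\|_A=\max\{1,\ |y_A|,\ W_A(y)^{100}\}.$$
The state $y$ is {\em tame} if $\|y\|_A=|y_A|$. We drop the index $A$ when it is clear.

Events depending on a parameter $R$ hold {\em with overwhelming probability} (w.o.p.) if their complements have probability $O(R^{-q})$ for every $q$, uniformly over the initial states considered. We write $O(R^{-\infty})$ for such a bound.

It\^o's formula and Hypothesis \ref{hyp:1} give
$$dW_A\le(C-\gamma|F|-\gamma W_A)\,dt+dN_t,$$
where $N$ is a martingale with $d\langle N\rangle_t\le C\,dt$. Integrating with the factor $e^{\gamma t}$ bounds $W_A$. Integrating without it bounds $\int|F|\,dt$. By the Burkholder and exponential martingale inequalities,
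\begin{equation}\label{eq:mom}
\E_y\sup_{u\le t}\big(\|Y(u)\|+|Y(u)-y|\big)^q\le C_q(\|y\|+t)^q .
\end{equation}
Furthermore there is a constant $L$ such that, if $W_A(y)\le R^{1/100}$ and $\eps>0$, then w.o.p., for all $u\le t\le R^2$,
\begin{equation}\label{eq:lip}
W_A(Y(t))\le e^{-\gamma t}W_A(y)+R^\eps,\qquad|Y(t)-Y(u)|\le L(t-u)+R^{1/50}.
\end{equation}

\begin{lemma}\label{lem:dec}
Let $S\subset A$ and $W_A(y)\le R^{1/100}$. Stop $Y^A$ and $Y^S$, both started at $y$, at time $R^2$ or when a coordinate in $A\setminus S$ falls below $R^{1/50}$. The two laws differ by $O(R^{-\infty})$ in total variation.
\end{lemma}
\prf By (\ref{eq:lip}), we may also stop when $W_A$ exceeds $2R^{1/100}$. Until then the drifts differ by at most $\exp(CR^{1/100}-R^{1/50})$. The result follows from Girsanov's theorem and Pinsker's inequality.\qed

\begin{lemma}\label{lem:foster}
Let $Y$ be a strong Markov process, $K$ a Borel set, $V\ge1$ a measurable function and $s>0$. Suppose that for each $y\notin K$ there is a stopping time $\sigma\le CV(y)^{1/s}$, depending measurably on $y$, such that
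$$\E_y[V(Y(\sigma));\,Y(\sigma)\notin K]\le\tfrac12V(y).$$
Then the hitting time of $K$ satisfies $\E_y\tau_K^s\le C'V(y)$.
\end{lemma}
\prf Concatenate these steps until one of them ends in $K$. This happens a.s., because $V\geq1$. The duration $\sigma_n$ of step $n$ satisfies $\E\sigma_n^s\le C2^{-n}V(y)$. Sum over $n$, using Minkowski's inequality if $s\ge1$ and subadditivity if $s<1$.\qed

In our applications, $V$ is bounded by a power of the size and $\sigma\le C\|y\|$. By (\ref{eq:mom}), events of probability $O(\|y\|^{-\infty})$ then contribute $o(1)$ to the expectation.

Consider the {\em rescaled process} $t\mapsto Y^A(Rt)/R$, as an element of $C(\RR_+,\RR^4)$ with the topology of locally uniform convergence. Call an open set of paths {\em negligible} if the rescaled process avoids it w.o.p., uniformly over all $y$ with $W_A(y)\le R^{1/100}$. An {\em $A$-path} is a path with no negligible neighborhood. By (\ref{eq:lip}), an $A$-path is $L$-Lipschitz and satisfies $\phi_A\ge0$.

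\begin{lemma}\label{lem:cover}\ 
\begin{description}
\item[(i)] Let $K\subset\RR^4$ be compact, and let ${\cal O}$ be an open set containing all $A$-paths that start in $K$. Then the rescaled process lies in ${\cal O}$ w.o.p., uniformly over the $y$ with $W_A(y)\le R^{1/100}$ and $y/R$ close enough to $K$.
\item[(ii)] Let $\phi$ be an $A$-path and $S\subset A$. If the coordinates of $\phi$ in $A\setminus S$ are positive on $[t_0,t_1]$, then $\phi(t_0+\cdot)$ agrees with an $S$-path on $[0,t_1-t_0]$.
\end{description}
\end{lemma}
\prf (i) The set ${\cal K}$ of $L$-Lipschitz paths starting in $K$ is compact. Cover ${\cal K}\setminus{\cal O}$ by finitely many negligible sets. Together with ${\cal O}$, they form a neighborhood of ${\cal K}$. By (\ref{eq:lip}), this neighborhood contains the rescaled process w.o.p.

(ii) Suppose not. By (i), the paths close to this piece of $\phi$ form a negligible set for $Y^S$. By (\ref{eq:lip}), Lemma \ref{lem:dec} and the Markov property at time $Rt_0$, the path $\phi$ then has a negligible neighborhood.\qed

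We often use (i) as follows. Suppose that every $A$-path starting in $K$ visits a given open set at some positive time. Then, by compactness, w.o.p.\ the rescaled process visits it at one of finitely many fixed positive times. At these times $W_A^{100}=o(R)$, by (\ref{eq:lip}).

An open cone $D\subset\RR^A$ is a {\em trap} if there is $T$ with the following property. Every $A$-path with $\phi_A(0)\in\overline D$ and $|\phi_A(0)|=1$ satisfies $\phi_A\ne0$ on $[0,T]$, $\phi_A(T)\in D$ and $|\phi_A(T)|>2$. We let $D^R$ be the set of tame states with $y_A\in D$ and size at least $R$.

\begin{lemma}\label{lem:trap}
Let $D$ be a trap and $y\in D^R$. Then w.o.p.\ $|Y_A(t)|\ge c(R+t)$ for all $t\ge0$. Moreover, w.o.p.\ the process visits $D^{R'}$ before time $CR'$, for every $R'\ge R$.
\end{lemma}
\prf Let $r=\|y\|$. By Lemma \ref{lem:cover}, with probability $1-O(r^{-\infty})$ we have $|Y_A|\ge cr$ on $[0,Tr]$, and $Y(Tr)$ belongs to $D^{2r}$ and has size at most $Cr$. Iterate, and sum the error probabilities.\qed

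\section{Subsystems}\label{sec:sub}
\begin{proposition}\label{prop:sub}
Let $A$ be a proper subset of $I$.
\begin{description}
\item[(i)] Rule (\ref{eq:rule}) holds for $A$.
\item[(ii)] Let $\phi$ be an $A$-path with $\phi_A(0)=0$. If $A$ is an attracting triple, then $\phi_A(t)\neq0$ for all $t>0$. Otherwise $\phi(t)=\phi(0)-t\lambda(S)$ for some $S$ saturated in $A$.
\item[(iii)] Suppose $A$ is a community. There are $T_0,T_1$ such that every $A$-path has $\phi_A(t)=0$ for $t\ge T_0|\phi_A(0)|$, and, in logarithmic coordinates,
\begin{equation}\label{eq:mix}
\sup_{\|y\|\le r}\big|\Pr_y(Y_A(T_1r)\in\cdot\,)-\mu_A\big|_{TV}=O(r^{-\infty}).
\end{equation}
The size has moments of all orders under $\mu_A$. When $Y_A$ is stationary, the fluctuation $\Delta(t)=Y(t)-Y(0)+t\lambda(A)$ satisfies
\begin{equation}\label{eq:fluct}
\E\sup_{u\le t}|\Delta(u)|^q\le C_q(1+t)^{q/2}.
\end{equation}
Finally, $\Delta(R\,\cdot)/\sqrt R$ converges in law to a Brownian motion whose coordinates outside $A$ have nondegenerate covariance.
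\end{description}
\end{proposition}
\prf We use induction on $|A|$. The case $A=\emptyset$ is immediate, so let $A\neq\emptyset$.

By Lemma \ref{lem:cover} (ii) and the induction hypothesis, an $A$-path obeys the rule of trajectories as long as $\phi_A\ne0$, with zero sets taken in $A$. These zero sets have at most two elements. Every nonempty community contains an invader of $\emptyset$, by (\ref{eq:rule}). So a possible phase $\emptyset$ is followed by singleton phases linked by arrows, and then by at most one pair phase.

A phase that is not saturated in $A$ lasts at most $C|\phi_A|$, while a saturated phase lasts forever. If $A$ is not cyclic, there are at most five phases. If $A$ is cyclic, no proper subset is saturated in $A$, and each turn multiplies $\phi_A$ by $\chi_A\ne1$.

\medskip\noindent{\em Case 1: no proper subset is saturated in $A$, and $A$ is not an attracting triple.}
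Then $\phi_A$ vanishes within time $T_0|\phi_A(t)|$ after any time $t$. It cannot leave $0$ again. Indeed, an excursion starting at $t_0$ would end before $t_0+(1+LT_0)\eps$, for every $\eps>0$. Hence
\begin{equation}\label{eq:halve}
\|y\|\le R\quad\Longrightarrow\quad\|Y((T_0+1)R)\|\le R/4\quad\text{w.o.p.}
\end{equation}

Apply Lemma \ref{lem:foster} to two independent copies, with $V$ the $q$-th power of the larger size. This bounds the $q$-th moment of the time at which both copies lie in a fixed ball. From that ball they can be made to meet in one unit of time, with probability bounded below. After a geometric number of attempts they have met. So the laws of $Y_A(t)$ started from $y$ and $y'$ differ by at most $C_q(\|y\|+\|y'\|)^qt^{-q}$.

Comparing the times $t$ and $t+u$ for $u\le1$, we see that the law of $Y_A(t)$ converges to an invariant probability $\mu_A$, at rate $C_q\|y\|^qt^{1-q}$. Thus $A$ is a community. To get (\ref{eq:mix}), iterate (\ref{eq:halve}) from size $r$ down to size $\sqrt r$, which takes time at most $Cr$, and then wait for time $r$. The moments of $\mu_A$ follow from (\ref{eq:mix}) and (\ref{eq:lip}).

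Let $f(y)=\E_y[Y(1)-y]+\lambda(A)$. This function depends only on $y_A$ and has mean zero under $\mu_A$. By (\ref{eq:mom}) and (\ref{eq:mix}), the series $\Psi(y)=\sum_{n\ge0}\E_yf(Y(n))$ converges, and $|\Psi(y)|\le C\|y\|^2$. In the stationary regime,
$$\Delta(n)+\Psi(Y(n))-\Psi(Y(0))$$
is a martingale with stationary ergodic increments having all moments. Burkholder's inequality gives (\ref{eq:fluct}), and \cite[Theorem 18.3]{Bil} gives the invariance principle. The noise of the coordinates outside $A$ is a linear function of the noise driving $Y_A$, plus an independent nondegenerate Brownian motion. This proves nondegeneracy.

Finally, let $\phi_A(0)=0$. After an arbitrarily short rescaled time, the size is at most $\eps R$. Then (\ref{eq:mix}) and (\ref{eq:fluct}) give $\dot\phi=-\lambda(A)$, which is (ii).

\medskip\noindent{\em Case 2: the remaining case.}
We first construct a trap. For $S$ saturated in $A$ with $S\neq A$, let $D_S$ be the cone of directions within $\delta$ of $-\lambda_A(S)$. By Lemma \ref{lem:cover} (ii) and part (iii) for $S$, an $A$-path from a unit vector of $\overline D_S$ enters phase $S$ within time $C\delta$ and stays in it. So $D_S$ is a trap for small $\delta$. Let $D$ be the union of these cones.

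If $A$ is an attracting triple, take instead $D=\{\min_{i\in A}y_i<\delta|y_A|\}$. A path from a unit vector of $\overline D$ reaches the boundary of $\RR_+^A$ within time $C\delta$, and then spirals outwards at linear speed. So $D$ is again a trap.

In both situations, Lemma \ref{lem:trap} shows that $Y_A$ is transient. Thus $A$ is not a community, which completes the proof of (i).

Every $A$-path either reaches $\phi_A=0$ or ends up in $D$ with a large norm. Therefore:
\begin{equation}\label{eq:alt}
\parbox{0.85\textwidth}{\em From a state of size at most $r$, w.o.p.\ the process reaches $D^r$, or a state of size at most $r/4$, within time $Cr$.}
\end{equation}
We claim that from a state of size at most $\ell$, w.o.p.\ (in $\ell$) the process reaches $D^\ell$ before time $\ell^{3/2}$.

By (\ref{eq:alt}) and Lemma \ref{lem:foster}, for $r_0$ large the hitting time of $D^{r_0}\cup\{\|y\|\le r_0\}$ has mean at most $C\ell$. From $\{\|y\|\le r_0\}$, the process lies in $D^{r_0}$ at time $1$ with probability bounded below. By Lemma \ref{lem:trap}, it therefore reaches $D^\ell$ before time $C\ell$ with probability at least $c$. If this attempt fails, the size is at most $C\ell$ w.o.p. A bounded number of applications of (\ref{eq:alt}) then brings the process to $D^\ell$ or back to size $\ell$. There is time for $c\sqrt\ell$ attempts, and the claim follows.

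Now start from size at most $\eps R$. Iterate (\ref{eq:alt}) down to size $\sqrt R$ and use the claim. W.o.p.\ the process reaches $D^{\sqrt R}$ before time $C\eps R+R^{3/4}$. By Lemma \ref{lem:trap}, an $A$-path with $\phi_A(0)=0$ thus satisfies $|\phi_A(t)|\ge ct$.

If $A$ is not cyclic, this path has at most five phases on $(0,\infty)$, so it has a first one. That phase starts from $\phi_A=0$ and keeps $\phi_A\geq0$. It is therefore saturated in $A$ and lasts forever. This proves (ii).\qed

By Lemma \ref{lem:cover} (ii) and Proposition \ref{prop:sub} (ii), {\em every $I$-path is a trajectory until it reaches $0$}. Lemma \ref{lem:dec} and Proposition \ref{prop:sub} (iii) also give the following.

\begin{corollary}\label{cor:stat}
Let $S\subset A$ be a community, $W_A(y)\le R^{1/100}$ and $\|y\|_S\le r$, where $R^{1/10}\le r\le R$. Consider the period from time $T_1r$ until time $R^2$ or the first time a coordinate in $A\setminus S$ falls below $R^{1/50}$. One can couple $Y^A$ with a copy of $Y^S$ in its stationary regime so that, w.o.p., the two have the same increments during this period and $\|Y\|_S\le R^{1/10}$ throughout it.
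\end{corollary}

\begin{lemma}\label{lem:assembly}
Let $v=(S,k)$ be a node and $A=S\cup\{k\}$. Almost surely $Y^A_A(t)/t\to-\lambda_A(S')$ for some $S'$ saturated in $A$. Let $h_{S'}(y)$ be the probability of a given $S'$, and let
$$H_r=\{y:\ y_k=r,\ \|y\|_S\le r^{1/4}\}.$$
As $r\to\infty$, $h_{S'}$ converges uniformly on $H_r$ to a constant $p(v,S')>0$.
\end{lemma}
\prf Apply Proposition \ref{prop:sub} (ii) and Lemma \ref{lem:cover} at the scales $R=2^n$. The rays of distinct saturated communities are distinct, so the first assertion follows from the Borel--Cantelli lemma. We may now assume $A$ is not a community. Write $h=h_{S'}$, and note that $h(Y(t))$ is a bounded martingale.

We first show that the oscillation of $h$ on $H_r$ is at most $Cr^{-1/4}$. Up to time $cr$, w.o.p.\ $Y_k\ge r/2$, so by Lemma \ref{lem:dec} we may replace $Y^A$ by $Y^S$. By (\ref{eq:mix}), two copies started in $H_r$ can be coupled so that w.o.p.\ their $S$-coordinates agree at time $T_1r^{1/4}$. By (\ref{eq:lip}), their $k$-coordinates then differ by at most $Cr^{1/4}$.

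Remove this difference by adding a constant drift to one $k$-coordinate during a time $cr$. Since the drift of $Y^S$ does not depend on $y_k$, the two copies then have the same $A$-coordinates. By Girsanov's theorem, the cost in total variation is at most $Cr^{1/4}/\sqrt r$.

Next, let $r'\in[2r,4r]$. By Corollary \ref{cor:stat} and (\ref{eq:fluct}), the process started in $H_{r'}$ is w.o.p.\ in $H_r$ when $Y_k$ first hits $r$. So the values of $h$ on $H_{r'}$ and on $H_r$ differ by at most $Cr^{-1/4}$. Summing over dyadic levels proves convergence.

The same sum shows that, for $r_0$ large, the process reaches $H_{r_0}$ from any $H_r$ with $r\geq2r_0$, with probability at least $1/2$. The $A$-coordinates are bounded on $H_{r_0}$. Hence $h$ is bounded below there, by ellipticity and Lemma \ref{lem:trap} applied to $D_{S'}$.\qed

\section{Return times and convergence rates}\label{sec:return}
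From now on $A=I$ and $Y=-\log X$.

\subsection{The behavior of trajectories}
Conditions (E1) and (E2) provide traps. If $S$ has no invader, a thin cone $D_S$ around $-\lambda(S)$ is a trap, exactly as in Section \ref{sec:sub}.

Given a stable expanding ray, take the $\delta$-neighborhood, in direction, of the cone swept by its trajectory. A trajectory from a unit vector of this neighborhood joins the cycle within time $C\delta$, at distance at most $C\delta$ from that cone. Each turn then multiplies its norm by about $\alpha$, and its relative distance to the cone by about $\beta/\alpha<1$. So this neighborhood is a trap for small $\delta$.

If there is an unstable expanding ray $\xi$, we let $\Gamma$ be the cone swept by its trajectory. We number the species so that its cycle is $1\to2\to3\to4\to1$, and we write
$$(y_2,y_3)=u\,\xi+w\,\xi',$$
where $\xi,\xi'$ are the eigenvectors for $\alpha,\beta$ at the switch $4\to1$.

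\begin{lemma}\label{lem:planar}
Every trajectory reaches $0$, or arrives at a node, or enters one of the above traps, or eventually runs on $\Gamma$.
\end{lemma}
\prf Let $m(t)$ be the smallest coordinate of $\phi(t)$ among the invaders of $\emptyset$, with $m=\infty$ if there is none. By (\ref{eq:rule}), the phase is $\emptyset$ when $m>0$, and it is not when $m=0$. Since $m$ does not increase in phase $\emptyset$, this phase can only be the first one.

A phase that never ends has no invader, and leads into a trap. A pair phase can only end at a node or at $0$. A phase with three species can only end at $0$. A singleton phase cannot end with an attracting triple as its zero set, since it would have two invaders in that triple.

It remains to consider an infinite sequence of consecutive singleton phases. After a tie, the trajectory leaves a multiple of some $e_l$ in a singleton phase whose only invader is $l$. By Hypothesis \ref{hyp:2} (iii), no other tie follows. So we may assume there is no tie.

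Project the trajectory radially onto the boundary of the unit simplex, which is a $2$-sphere made of four triangles. Within a triangle, distinct projected segments are disjoint. An edge corresponding to an arrow is always crossed in the same direction. By the Jordan curve argument of the Poincar\'e--Bendixson theorem, the successive crossing points of any edge form a monotone sequence.

The next edge crossed is determined by a partition of the current edge into at most two intervals. So eventually each edge has a fixed successor, and the trajectory repeats a closed walk with distinct edges in the complete graph on four vertices. Such a walk is a cycle of length three or four.

Let $Q$ be the return matrix of this cycle. The successive positions $Q^n\xi_0$ stay in the positive quadrant, so the eigenvalues of $Q$ are positive. Suppose the cycle is a triple $A$ with $\chi_A<1$. Then $\phi_A$ vanishes in finite time. As $A$ is a community, the trajectory is then at $0$ or goes on with phase $A$, which was treated above.

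In all other cases $Q^n\xi_0\sim\alpha^n\xi_1$, for an eigenvector $\xi_1\ge0$ with eigenvalue $\alpha\ne1$. If $\alpha<1$, the trajectory reaches $0$ in finite time. If $\alpha>1$, Hypothesis \ref{hyp:2} (ii) shows that $\xi_1$ is an expanding ray. If this ray is stable, the trajectory enters its trap. If it is unstable, then $\xi_0$ is a multiple of $\xi_1$ and the trajectory runs on $\Gamma$.\qed

When $\Gamma$ exists, all singletons are communities, so trajectories that reach $\partial\RR_+^4$ stay there. Fix a small $\delta_1$. Let ${\cal N}$ be the union of the arcs of trajectories that make one turn of the cycle and end with $|w|\le\delta_1u$. It is a conical neighborhood of $\Gamma\setminus\{0\}$ in $\partial\RR_+^4$.

Near $\Gamma$, a trajectory in $\partial\RR^4_+$ has a unique past. Also, one turn backwards multiplies $w/u$ by $\alpha/\beta<1$. This gives the following properties.
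\begin{equation}\label{eq:annulus}
\parbox{0.85\textwidth}{\em A trajectory in $\partial\RR_+^4\setminus{\cal N}$ never enters ${\cal N}$. A trajectory from a unit vector of ${\cal N}$ keeps a norm at least $c_{\cal N}>0$ while in ${\cal N}$. If it starts at distance at least $\delta$ from $\Gamma$, it leaves ${\cal N}$ within a time depending only on $\delta$.}
\end{equation}
In particular, no branch meets $\Gamma$.

\subsection{From one node to the next}
For a node $v=(S,k)$ with fourth species $l$, let $U_v(r,\theta)$ be the set of states $y$ with $\|y\|_S\le r^{1/5}$ that agree outside $S$ with $r(e_l+\theta\lambda(S))$. In the fluid picture, such a state arrives at $re_l$ after time $r\theta$.

Fix $\theta_0>0$ small enough that $1+2\theta_0\lambda_l(S)>0$ for all nodes, and that the last phase of each branch with gain $g$ lasts more than $3\theta_0g$.

\begin{lemma}\label{lem:node}
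Let $\eps>0$, and start in $U_v(r,\theta)$ with $\theta$ in a compact subset of $(0,2\theta_0]$. Rescale by $r$. W.o.p.\ the process follows, within $\eps$, the phase $S$ and then one of the branches $(v,S')$, on any fixed time interval before that branch reaches a node or $0$. The probability of the branch $(v,S')$ tends to $p(v,S')$ as $r\to\infty$.

If the branch arrives at $v'$ with gain $g$, then w.o.p., at time $\theta_0gr$ before this arrival, the process is in $U_{v'}(r',\theta')$ with $|r'/r-g|\le\eps$ and $\theta'\in[\theta_0/2,2\theta_0]$.
\end{lemma}
\prf The first assertion is Lemma \ref{lem:cover} (i). Until a short rescaled time after the node, Lemma \ref{lem:dec} lets us replace $Y$ by $Y^{S\cup\{k\}}$. If two outcomes are possible, a path following $(v,S')$ is by then deep in the trap $D_{S'}$ of this subsystem. There $h_{S'}=1-o(1)$, by Lemma \ref{lem:trap}. Hence the probability of the branch is $h_{S'}(y)+o(1)$, and Lemma \ref{lem:assembly} applies. The last assertion follows from Corollary \ref{cor:stat}, applied during the last phase of the branch.\qed

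Iterating Lemma \ref{lem:node} gives a sequence of nodes and scales $(v_n,r_n)$. Its transitions approximate those of the multiplicative chain defined by $G$. We say that a step {\em fails} if one of the events of overwhelming probability in the lemma or in (\ref{eq:lip}) does not occur.

\begin{lemma}\label{lem:escape}
If $v$ belongs to a closed class with positive drift, then $\min_iX_{t,i}\to0$ with probability $1-o(1)$ as $r\to\infty$, for initial states as in Lemma \ref{lem:node}.
\end{lemma}
\prf For small $s>0$, the block of $G(-s)$ given by this class has Perron root less than $1$. Let $f>0$ be its eigenvector. Since all assembly probabilities are positive, every branch from the class returns to the class.

Put $\Xi_n=f(v_n)r_n^{-s}$, and put $\Xi_n=1$ after a failure. For $\eps$ small and $r_0$ large,
$$\E[\Xi_{n+1}\mid{\cal F}_n]\le(1-c)\,\Xi_n$$
as long as no failure has occurred and $r_n\ge r_0$. So, with probability at least $1-C(r_0/r)^s$, no step fails and $r_n\to\infty$. During step $n$ we then have $|Y|\ge cr_n$ and $W=o(r_n)$. Hence $\max_iY_i\to\infty$.\qed

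\subsection{Near the unstable ray}
Assume that $\Gamma$ exists. A {\em section state} is a state with $u>0$ and $\|y\|_{\{4,1\}}\le u^{1/5}$.

\begin{lemma}\label{lem:turn}
There is $\delta_0>0$ with the following property. Start from a section state with $|w|\le\delta_0u$. W.o.p.\ (in $u$), at a stopping time at most $Cu$, before which $|Y|\ge cu$, the process is in a section state with
$$(u',w')=(\alpha u,\beta w)+\sqrt u\,\zeta .$$
Set $\zeta=0$ on the exceptional event. Then $\zeta$ has bounded moments of all orders. As $u\to\infty$ and $w/u\to0$, it converges in law to a fixed nondegenerate centered Gaussian vector.
\end{lemma}
\prf It suffices to treat one phase $\{i\}$ and to compose four of them by the strong Markov property. So let $\|y\|_{\{i-1,i\}}\le u^{1/5}$, with $(y_{i+1},y_{i+2})/u$ close to the corresponding image of $\xi$.

Let $\ell=u^{1/4}$. Up to time $\ell$ we may replace $Y$ by $Y^{\{i-1,i\}}$. The only community saturated in $\{i-1,i\}$ is $\{i\}$. By Proposition \ref{prop:sub} (ii) at scale $\ell$, for any $\eps>0$ we have w.o.p.\ $Y_{i-1}(\ell)\ge c\ell$ and $\|Y(\ell)\|_{\{i\}}\le\eps\ell$.

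Take $\eps$ small and apply Corollary \ref{cor:stat} with $S=\{i\}$. W.o.p.,
$$Y(t)=y-t\lambda(i)+\Delta(t)+O(u^{1/4})$$
until the first time $\sigma$ at which $Y_{i+1}=u^{1/6}$. Here $\Delta$ is the stationary fluctuation of Proposition \ref{prop:sub}. We have used (\ref{eq:fluct}) and $\lambda_{i-1}(i)<0$ to see that $Y_{i-1}$ stays above $c\ell/4$ and that $Y_{i+2}$ stays above $cu$. For the same reason $\sigma=y_{i+1}/\lambda_{i+1}(i)+O(u^{2/3})$ w.o.p.

It follows that $Y(\sigma)$ is the image of $y+\Delta(\sigma)$ under the map (\ref{eq:lin}), up to $O(u^{1/4})$. Also $\|Y(\sigma)\|_{\{i,i+1\}}\le Cu^{1/6}$. The map (\ref{eq:lin}) sends the three coordinates other than $i$ onto the two coordinates $(i+2,i-1)$. The moment bounds and the nondegenerate limit now follow from Proposition \ref{prop:sub} (iii).\qed

Put $z=w/\sqrt u$ and $\omega=\beta/\sqrt\alpha=\alpha^{\kr+1/2}$. Fix an integer $m$, and let $\delta_2=\delta_2(m)$ be so small that $m$ turns can be made from $|w|\le\delta_2u$. After these turns, w.o.p.,
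\begin{equation}\label{eq:block}
u_m=\alpha^mu\,(1+o(1)),\qquad z_m=\omega^m(z+\zeta_m)(1+o(1)).
\end{equation}
Here $\E\zeta_m^2\le C_m$. For bounded $z$ and $u\to\infty$, $\zeta_m$ converges in law to a centered Gaussian variable ${\cal G}_m$. Its variance is $c\sum_{k<m}\omega^{-2k}$, which lies between two positive constants independent of $m$.

\begin{lemma}\label{lem:block}
Let $0<b<1$. There are constants $c,C$ independent of $m$ such that, for $u$ large enough (depending on $m$),
$$\E(1+|z_m|)^{-b}\le C\omega^{-mb}(1+|z|)^{-b},\qquad \Pr(|z_m|\le1)\ge c\,\omega^{-m}\ \text{ if }|z|\le1 .$$
The expectation is taken on the event (\ref{eq:block}).
\end{lemma}
\prf For $|z|\le B$, use the convergence to ${\cal G}_m$ and the bound $\E|z+{\cal G}_m|^{-b}\le C(1+|z|)^{-b}$, whose constant does not depend on $B$. For $|z|>B$, the expectation is at most
$$(\omega^m|z|/4)^{-b}+\Pr(|\zeta_m|>|z|/2)\le(\omega^m|z|/4)^{-b}+4C_m/z^2.$$
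It remains to choose $B=B(m)$ large. The second inequality also follows from the convergence to ${\cal G}_m$.\qed

\subsection{Lower bound}
\begin{proposition}\label{prop:lower}
Assume that all closed classes have negative drift, and let $s>\kappa$ and $|y|>R_0$. With probability at least $cN^{-s}$, the process visits a tame state of size at least $N$ before time $\tau$. The constant $c$ is locally uniform in $y$.
\end{proposition}
\prf Any open set outside the ball is reached before $\tau$ with positive probability. So we may choose the initial state conveniently.

Suppose first that $s>\kn$. Let $f\ge0$ be a Perron eigenvector of $G(s)$, whose eigenvalue exceeds $1$. Put $\Xi_n=f(v_n)r_n^s$. Set $r_n=0$ after a failure, or after a branch that arrives at no node. For $\eps$ small and $r_*$ large,
$$\E[\Xi_{n+1}\mid{\cal F}_n]\ge(1+c)\,\Xi_n\quad\text{as long as }r_n\ge r_*,$$
and the ball is not visited during successful steps from node to node.

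Stop when $r_n$ leaves $[r_*,N]$. The stopped process is a submartingale bounded by $CN^s$. Because of the factor $1+c$, the expectation of $\Xi_n$ on the event of not being stopped tends to $0$. Therefore
$$\Xi_0\le Cr_*^s+CN^s\,\Pr(r_n\text{ exits above }N).$$
Start from a node with $f(v)>0$, at a large scale. This gives the result.

Suppose now that $s>\kr$, and fix a small $\eps>0$. Start from a section state with $|z|\le1$ and $u$ large. Take $m$ large, and repeat the second estimate of Lemma \ref{lem:block}. With probability at least $cN^{-\kr-1/2-\eps}$, we reach a section state with $N\le u\le CN$ and $|z|\le1$.

By Lemma \ref{lem:turn}, w.o.p.\ $|\zeta|\le N^\eps$ in each of the next $O(\log N)$ turns. After $j$ turns, $u$ is then of order $\alpha^jN$ and $|w|\le C\beta^jN^{1/2+\eps}$. This can be continued as long as $|w|\le\delta_0u$. Since $\beta/\alpha=\alpha^{\kr}$, that holds until $\alpha^{j\kr}$ is of order $N^{1/2-\eps}$. So we reach the size
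$$N'=cN^{1+(1/2-\eps)/\kr}$$
with probability at least $cN^{-\kr-1/2-\eps}$. For $\eps$ small, this is at least $c(N')^{-s}$.\qed

\subsection{Upper bound}
We treat the two cases of Theorem \ref{th:main} together. In case (ii), set ${\cal E}=\emptyset$.

In case (i), let $h(y)$ be the probability that $\min_iX_{t,i}\to0$, where we require exponential speed if (E3) fails. Set ${\cal E}=\{h\ge1/2\}$, which is closed by the strong Feller property. By Lemma \ref{lem:trap} and (\ref{eq:lip}), ${\cal E}$ contains the large tame states of every trap. By Lemma \ref{lem:escape}, it contains the sets $U_v(r,\theta)$ of the closed classes with positive drift, for $r$ large.

Delete these classes from $G$, and let $\kappa'>0$ be the resulting value of $\kappa$. In case (ii), $\kappa'=\kappa$.

\begin{proposition}\label{prop:upper}
Let $0<s<\kappa'$. There are $R_1$ and $q$ such that the hitting time of $\{\|y\|\le R_1\}\cup{\cal E}$ has a moment of order $s$ bounded by $C\|y\|^q$.
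\end{proposition}
\prf We apply Lemma \ref{lem:foster}. Choose $s<s_1<s_2<\kappa'$. If $\Gamma$ exists, also choose $b<1$ with $s_2<b\kr$. We use three types of states, each with its own function.
\begin{description}
\item[Type 1:] tame states. If $\Gamma$ exists, we also require $\min_iy_i\le\eps|y|$ and ${\rm dist}(y,\Gamma)\ge\delta|y|$. Put $V_1=|y|^{s_1}$.
\item[Type 2] (only if $\Gamma$ exists): section states with $|w|\le\delta_2u$. Put $V_2=u^{s_2+b/2}(1+|z|)^{-b}$.
\item[Type 3:] all states. Put $V_3=\|y\|^{s_2+1}$.
\end{description}
The constants are chosen in the order $m,\delta_2,\delta,\eps$. Note that $cu^{s_2}\le V_2\le u^{s_2+1/2}$. Let $V(y)$ be the smallest of the $V_i(y)$ over the types of $y$, and make the step described below for that type. Write $R=\|y\|$, which may be assumed large.

\medskip\noindent{\em Type 3.} If $\Gamma$ does not exist, run the process for time $R$. W.o.p.\ the new state is tame or has size at most $R/4$.

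If $\Gamma$ exists, every trajectory reaches $0$, or reaches $\partial\RR^4_+\setminus{\cal N}$, or runs on $\Gamma$. We use Lemma \ref{lem:cover}. In the last case we also use Corollary \ref{cor:stat} during phase $\{4\}$, stopping when $Y_1=R^{1/6}$. W.o.p., within time $CR$, the process reaches a state of size at most $R/4$, or a state of type 1 or 2 of size at most $CR$.

In both situations $\E V\le(4^{-s_2-1}+o(1))V_3(y)$.

\medskip\noindent{\em Type 2.} Make $m$ turns. W.o.p.\ the new state is of type 2, or is a section state with $|w|>\delta_2u$. The latter is of type 1 if $\delta$ is small enough, and contributes $O(R^{s_1})=o(V_2(y))$. By (\ref{eq:block}) and Lemma \ref{lem:block},
$$\E V\le\big(C\alpha^{m(s_2+b/2)}\omega^{-mb}+o(1)\big)V_2(y)=\big(C\alpha^{m(s_2-b\kr)}+o(1)\big)V_2(y).$$
This is at most $V_2(y)/2$ if $m$ is large.

\medskip\noindent{\em Type 1.} Fix $\eta>0$ with $\eta^{s_1}<1/4$, and with $\eta<c_{\cal N}/4$ if $\Gamma$ exists. For $T$ large, let
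$$\sigma=TR\wedge\inf\{t:|Y(t)|\le\eta R\}\wedge\tau_{\cal E}.$$
We first check that w.o.p.\ $Y(\sigma)$ is in ${\cal E}$ or of type 1. Tameness follows from (\ref{eq:lip}). If $\Gamma$ exists, the relevant trajectories reach $\partial\RR_+^4$ within time $C\eps$, at distance at least $\delta/2$ from $\Gamma$. By (\ref{eq:annulus}), they are outside ${\cal N}$ once their norm is below $2\eta$, and also at time $T$. So they satisfy the conditions of type 1 with room to spare, provided $\delta$ is small.

We claim that, with $C$ independent of $T$,
\begin{equation}\label{eq:tail}
\limsup_{R\to\infty}\ \sup_y\Pr_y(\sigma=TR)\le CT^{-s_2}.
\end{equation}
By (\ref{eq:annulus}), no trajectory under consideration runs on $\Gamma$. By Lemma \ref{lem:planar}, each of them gets below norm $\eta$, enters a trap, or has a pair phase arriving at a node.

Apply Lemma \ref{lem:cover}, and Corollary \ref{cor:stat} during that pair phase. We obtain finitely many times $t_j$, independent of $T$, with the following property. W.o.p., for some $j$, either $\sigma\le t_jR$, or $Y(t_jR)\in U_v(r,\theta)$ for some node $v$, with $r/R$ in a compact subset of $(0,\infty)$ and $\theta$ in a compact subset of $(0,2\theta_0]$. By a union bound and the Markov property, it suffices to prove (\ref{eq:tail}) for these initial states.

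Before time $\sigma$, the number of nodes visited is bounded, since each step lasts at least $c\eta R$. By Lemma \ref{lem:node}, the rescaled process is therefore approximated by a random concatenation of branches, chosen with the assembly probabilities. Let $\bar r_n$ be the scale of the $n$-th node of this concatenation. Set $\bar r_n=0$ once a deleted class has been entered, or once a branch arriving at no node has been taken.

There are finitely many branches. By Lemma \ref{lem:planar}, each of them reaches a node, the origin or a trap, and does so in time at most $C\bar r_n$. So the concatenation reaches the origin, a trap or a deleted class before time $C\sum_n\bar r_n$. Since $s_2<\kappa'$, the quantity $\E\,\bar r_n^{\,s_2}$ decays geometrically. Hence $\sum_n\bar r_n$ has a finite moment of order $s_2$, and Markov's inequality gives (\ref{eq:tail}).

By (\ref{eq:lip}) and (\ref{eq:tail}),
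$$\E[V(Y(\sigma));Y(\sigma)\notin{\cal E}]\le\big(\eta^{s_1}+C(1+LT)^{s_1}T^{-s_2}+o(1)\big)V_1(y).$$
This is at most $V_1(y)/2$ if $T$ is large.

\medskip In all three cases the step lasts at most $CR\le CV(y)^{1/s}$, so Lemma \ref{lem:foster} applies.\qed

\subsection{Proof of Theorem \ref{th:main}}
(i) The set ${\cal E}$ has nonempty interior, so $h$ is bounded below on every ball. By Proposition \ref{prop:upper}, the process a.s.\ reaches a fixed ball or ${\cal E}$. Hence $\inf h>0$. By L\'evy's zero-one law, $h(Y(t))$ converges a.s.\ to the indicator of the event defining $h$. That event therefore has probability one.

(ii) Proposition \ref{prop:upper} gives recurrence, and the finiteness of the moments of order $s<\kappa$. The radius $R_1$ depends on $s$. We pass to a fixed radius $R_0$ by a geometric number of attempts, each having a duration with bounded moment of order $s$.

By (\ref{eq:lip}), from a tame state of size at least $N$, w.o.p.\ $|Y|\ge N/2$ during a time $cN$. So, for $s>\kappa$, Proposition \ref{prop:lower} gives
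\begin{equation}\label{eq:stay}
\Pr_y\big(|Y|\ge N/2\text{ during a time }cN\text{ before }\tau\big)\ge cN^{-s}.
\end{equation}
In particular $\E_y\tau^s=\infty$. The alternative between persistence and null recurrence now follows from fact (b) of Section \ref{sec:not}.

Let $\kappa>1$. By fact (c) and Proposition \ref{prop:upper},
$$|P_t(x,\cdot)-\Pi|_{TV}=o(t^{1-s})\qquad\text{for }1<s<\kappa.$$
By (\ref{eq:stay}) and the cycle formula in fact (b),
$$\Pi\{|y|\ge N\}\ge cN^{1-s}\qquad\text{for }s>\kappa.$$
These two quantities are linked by (\ref{eq:lip}), which gives
$$\Pi\{|y|\ge2Lt\}\le|P_t(x,\cdot)-\Pi|_{TV}+O(t^{-\infty}).$$
Hence both are $t^{1-\kappa+o(1)}$. Finally, the first inequality in (\ref{eq:lip}) shows that $\Pi\{W\geq t^{1/2}\}=O(t^{-\infty})$. So $|y|$ may be replaced by $\max_iy_i=-\log\min_ix_i$.\qed

\section{Appendix: genericity of Hypothesis \ref{hyp:2}}
\begin{proposition}\label{prop:gen}
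Hypothesis \ref{hyp:2} holds for Lebesgue almost every Lotka--Volterra system satisfying Hypothesis \ref{hyp:1}. For a general $F$, it holds after an arbitrarily $C^1$-small, compactly supported perturbation.
\end{proposition}
\prf Fix the signs of $\lambda(\emptyset)$. Conditions (ii) and (iii) then involve only the numbers $\lambda_j(i)$. We show that they hold for almost all values of these numbers.

Condition (ii) can fail only where one of finitely many rational functions vanishes. For a triple, these are $\chi_A-1$ and the off-diagonal entries, which are nonzero linear forms in the rates of the fourth species. For a cycle of length four, none of them vanishes at the rates of Section \ref{sec:ex}. So none is identically zero.

For (iii), let $j,k$ be the species other than $i,l$, and vary $|\lambda_j(i)|$ alone. Let $\vartheta_n$ be the ratio $y_j/y_k$ at the end of the $n$-th phase $\{i\}$, so that $\vartheta_1=\lambda_j(i)/\lambda_k(i)$. The return maps to the edge $\{i,l\}$ are projective. They are increasing, because the sphere is orientable and the edge is always crossed in the same direction. Also, increasing $|\lambda_j(i)|$ increases the amount added to $y_j$ during each phase $\{i\}$. Hence, until the first tie, $\vartheta_n$ has a positive derivative with respect to $|\lambda_j(i)|$.

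A first tie occurs in a phase other than $\{i\}$. For a given sequence of phases, it requires one particular value of the last $\vartheta_n$. So there are only countably many bad values of $\lambda_j(i)$, and Fubini's theorem concludes.

For $F(x)=b-Ax$, put $\bar b=\lambda(\emptyset)$. When $A_{SS}$ is invertible,
$$\lambda_j(S)=\bar b_j-A_{jS}A_{SS}^{-1}\bar b_S.$$
These numbers are almost surely nonzero, and the $\lambda_j(i)$ can be used as coordinates in place of the $A_{ji}$. This proves the first assertion.

For a general $F$ we argue as in \cite{HNS}. Add to $F_j$ a small bump function, centered on the open face of $S$ and supported in $\{x_i>0,\ i\in S\}$. This moves $\lambda_j(S)$, and no other rate at a community with at most $|S|$ species. It remains to adjust the rates in order of increasing $|S|$.\qed

\end{document}
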